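\documentclass[11pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Bon}{\mc{B}_{\rm on}}
\newcommand{\Boff}{\mc{B}_{\rm off}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{A Short Proof of the High Girth Existence Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Delcourt and Postle that Steiner systems of arbitrarily high girth exist for all large admissible orders. Our boosters come from the pigeonhole principle, and they are placed by the same matching that selects the other cliques. Apart from textbook probability, we assume only the Refined Omni-Absorber Theorem, which makes no mention of girth.
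\end{abstract}

\section{Introduction}

\subsection{High Girth Steiner Systems}

An \emph{$(n,q,r)$-Steiner system} is a family of $q$-subsets of $[n]$ that covers each $r$-subset exactly once. One can exist only if $n$ is \emph{admissible}, meaning that $\binom{q-i}{r-i}$ divides $\binom{n-i}{r-i}$ whenever $0\le i<r$. Keevash~\cite{K14} proved that this condition suffices for large $n$. Other proofs were found by Glock, K\"uhn, Lo, and Osthus~\cite{GKLO16}, by Delcourt and Postle~\cite{DPI}, and again by Keevash~\cite{K24}.

The \emph{girth} of a family of $q$-sets is the least $i\ge 2$ such that some $i$ of its members span at most $(q-r)i+r$ vertices; it is infinite if there is no such $i$. Erd\H{o}s~\cite{E73} conjectured in 1973 that all large admissible orders have Steiner triple systems of any prescribed girth. After approximate solutions by Bohman and Warnke~\cite{BW19} and by Glock, K\"uhn, Lo, and Osthus~\cite{GKLO20}, this was proved by Kwan, Sah, Sawhney, and Simkin~\cite{KSSS22}. The extension to all $q$ and $r$, known as the High Girth Existence Conjecture, was posed in~\cite{GKLO20} and by Keevash and Long~\cite{KL20}. Its approximate form was obtained in~\cite{DP22,GJKKL22}, and Delcourt and Postle settled it in 2024.

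\begin{thm}[Delcourt and Postle~\cite{DPII}]\label{thm:Main}
Let $q>r\ge 2$ and $g\ge 2$ be integers. For every sufficiently large admissible $n$, some $(n,q,r)$-Steiner system has girth greater than $g$.
\end{thm}

To our knowledge, theirs is the only proof so far. It is surveyed in~\cite{P25}, and later work on high girth decompositions~\cite{DHLP,LP26} builds on its machinery. The purpose of this paper is to give a much shorter one.

\subsection{Refined Absorbers}

Theorem~\ref{thm:Main} implies that Steiner systems exist, and we do not reprove the absorption step behind that fact. Like~\cite{DPII}, we take it from~\cite{DPI}. We state it for a complete host, with its definitions written out; see Section~\ref{ss:Notation} for terminology.

\begin{thm}[Refined Omni-Absorber Theorem~\cite{DPI}]\label{thm:Omni}
For all $q>r\ge 1$ there is a constant $C_0$ such that the following holds for large $n$. If $X\subseteq K_n^r$ and $\Delta(X)\le n/C_0$, then there are an $r$-graph $A\subseteq K_n^r\setminus X$ with $\Delta(A)\le C_0\max\{\Delta(X),\,n^{1-1/r}\log n\}$ and a family $\mc{H}$ of cliques of $X\cup A$ such that
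\begin{enumerate}
\item[(A1)] each member of $\mc{H}$ has at most one edge in $X$,
\item[(A2)] each edge lies in at most $C_0$ members of $\mc{H}$, and
\item[(A3)] for each divisible $L\subseteq X$, some subfamily of $\mc{H}$ decomposes $A\cup L$.
\end{enumerate}
\end{thm}

\subsection{High Level Proof Overview}

We keep the framework of~\cite{DPII}. One sets aside a sparse random reserve $X$ and applies Theorem~\ref{thm:Omni}. One then covers all edges outside $X\cup A$, borrowing edges of $X$ where necessary, and absorbs what is left of $X$. Since nothing is known about the girth of $\mc{H}$, each of its members is given a \emph{booster}, which is a copy of the following gadget.

\begin{thm}[Booster Theorem]\label{thm:Booster}
For all $q>r\ge 2$ and $g\ge 3$, there are a clique $R$, an $r$-graph $E_0$ with no edge inside $R$, and families of cliques $\Bon$ and $\Boff$ such that
\begin{enumerate}
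\item[(B1)] $\Boff$ decomposes $E_0$ and $\Bon$ decomposes $E_0\cup\binom{R}{r}$,
\item[(B2)] $\Bon$ and $\Boff$ each have girth greater than $g$, and
\item[(B3)] $|V(F)\setminus R|\ge (q-r)|F|$ for every $F\subseteq \Bon\cup\Boff$ with $|F|\le g$.
\end{enumerate}
\end{thm}

A booster planted with $R$ on $H\in\mc{H}$ is switched on if the absorber asks for $H$, and off otherwise. This use of boosters is due to~\cite{KSSS22} for triangles and to~\cite{DPII} in general. Building and planting them takes up nearly all of~\cite{DPII}, and we do both differently.

\emph{Building the boosters.} In~\cite{DPII}, a booster of uniformity $r$ is made from two high girth Steiner systems of uniformity $r-1$ that have high ``cogirth''. This forces an induction on $r$ and a second version of the whole argument for pairs of systems. We use counting instead. A suitable locally sparse family of cliques on $N$ vertices contains more than $2^{N^r}$ packings of high girth. Two of them cover the same edges, and their difference is a booster.

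\emph{Planting the boosters.} In~\cite{DPII}, the boosters are planted first, by random sparsification. A long series of applications of the Kim--Vu inequality then shows that the remaining matching problem is still regular. We do not plant them in advance. We regard each $H\in\mc{H}$ as one more point to be covered, and each possible booster at $H$ as a tile that competes with the cliques for edges. A single matching then chooses everything. Its hypotheses concern all the possible tiles, so they are deterministic, and they follow from one counting estimate, namely~\eqref{eq:Key}.

The matching theorem we need is essentially a special case of the second black box of~\cite{DPII}. In this case it has a short martingale proof, which we include. A reader who grants both black boxes of~\cite{DPII} may stop after Section~\ref{s:Boosters}.

\subsection{Outline of Paper}

Section~\ref{s:Main} states the matching theorem and derives Theorem~\ref{thm:Main}. Section~\ref{s:Boosters} proves Theorem~\ref{thm:Booster}, and Section~\ref{s:Matching} proves the matching theorem. We close with some remarks in Section~\ref{s:Conclusion}.

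\subsection{Notation}\label{ss:Notation}

An \emph{$r$-graph} is a set of $r$-sets, called edges, and $K_n^r:=\binom{[n]}{r}$. The largest number of edges of $G$ through an $(r-1)$-set is $\Delta(G)$. A \emph{clique} is a $q$-set, and its edges are its $r$-subsets. A family of edge-disjoint cliques \emph{decomposes} the union of their edge sets. An $r$-graph is \emph{divisible} if, for $0\le i<r$, the number of edges through each $i$-set is a multiple of $\binom{q-i}{r-i}$. Every $r$-graph with a decomposition is divisible.

Let $d:=q-r$. For a nonempty family $F$ of cliques, let $V(F)$ be its union and define its \emph{excess} by
$$\ex(F):=|V(F)|-d|F|-r.$$
A single clique has excess $0$, and two cliques have positive excess exactly when they are edge-disjoint. A family has girth greater than $g$ exactly when all its subfamilies $F$ with $2\le|F|\le g$ have positive excess.

We use Chebyshev's and Markov's inequalities, the bounded differences inequality~\cite{M89}, and the following form of the Local Lemma (see~\cite{AS16}). Suppose that finitely many bad events are determined by independent variables. If, for each bad event, the bad events sharing a variable with it (itself included) have total probability at most $1/4$, then with positive probability none occurs.

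\section{Proof of the High Girth Existence Conjecture}\label{s:Main}

\subsection{The Matching Theorem}

\begin{definition}[Tile System]
A \emph{tile system} has a finite set of \emph{points}, some of which are \emph{targets}, and a finite family of \emph{tiles}. Each tile $B$ is a nonempty set of points with a weight $w(B)>0$; different tiles may have the same points. Each tile is either \emph{main}, and then consists of targets, or \emph{reserve}, and then contains exactly one target. Certain sets of two or more pairwise disjoint tiles are designated as \emph{conflicts}.

The \emph{weight} of a collection of tiles is the sum of their weights. For a set $S$ of tiles we also write
$$w^S:=\prod_{B\in S}w(B),\qquad \deg(S):=\sum_{\text{conflicts }C\supsetneq S}w^{C\setminus S}.$$
A \emph{matching} is a set of pairwise disjoint tiles. It is \emph{conflict-free} if no conflict is a subset of it.
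\end{definition}

\begin{thm}[Weighted Matchings with Reserves]\label{thm:Matching}
Let $K\ge 2$ be an integer and let $n$ be sufficiently large. Consider a tile system with at most $n^K$ points and at most $n^K$ tiles, whose tiles and conflicts have size at most $K$. Suppose that
\begin{enumerate}
\item[(M1)] the main tiles through each target have weight $1$, as do the reserve tiles through it, and the tiles through any point have weight at most $K$;
\item[(M2)] the tiles through any two distinct points have weight at most $K/n$;
\item[(M3)] $\deg(S)\le K$ if $|S|=1$, and $\deg(S)\le K/n$ if $|S|\ge 2$;
\item[(M4)] the tiles that form a conflict of size two with any given tile have weight at most $K/n$.
\end{enumerate}
Then some conflict-free matching covers every target.
\end{thm}

We claim no novelty for this statement. After duplicating tiles in proportion to their weights, it is essentially a special case of the Forbidden Submatchings with Reserves Theorem quoted as~\cite[Theorem~2.10]{DPII}. Joos, Mubayi, and Smith~\cite{JMS} proved a general theorem of the same kind.

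\subsection{Tiles and Their Weights}

Fix $q>r\ge 2$ and, without loss of generality, $g\ge 3$. Fix a booster as in Theorem~\ref{thm:Booster}, let $V_0:=V(\Bon)\supseteq R$, and let $b:=|V_0\setminus R|$. Let $p>0$ be a small constant, and let $n$ be admissible and large in terms of $p$. In this subsection, implicit constants depend on $p$ only where a subscript says so.

\begin{lem}\label{lem:Reserve}
There is $X\subseteq K_n^r$ with $\Delta(X)\le 2pn$ such that
\begin{enumerate}
\item[(a)] each $r$-subset of $[n]$ lies in $\Omega_p(n^d)$ cliques whose other edges are all in $X$, and
\item[(b)] each injection $R\to[n]$ extends to $\Omega_p(n^b)$ injections $V_0\to[n]$ that map $E_0$ into $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Put each $r$-set into $X$ independently with probability $p$. Each of the quantities above, including the degree of an $(r-1)$-set, counts extensions of a fixed set by some number $a\ge 1$ of new vertices, and has mean $\Theta_p(n^a)$. The $r$-sets inside the fixed set do not affect it. For $j\ge 1$ there are $O(n^j)$ $r$-sets with exactly $j$ vertices outside the fixed set, and each affects the count by $O(n^{a-j})$. The squares of these effects sum to $O(n^{2a-1})$. By the bounded differences inequality, the count is within a factor $2$ of its mean with probability $1-e^{-\Omega_p(n)}$. A union bound finishes the proof.
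\end{proof}

Fix such an $X$, take $A$ and $\mc{H}$ from Theorem~\ref{thm:Omni}, and let $G:=K_n^r\setminus(X\cup A)$. Then $\Delta(X\cup A)=O(pn)$. Together with (A2), this gives for every $J\subseteq[n]$ that
\begin{equation}\label{eq:Roots}
|\{H\in\mc{H}:J\subseteq H\}|=\begin{cases}O(pn^{r-|J|})&\text{if }|J|<r,\\ O(1)&\text{if }|J|\ge r.\end{cases}
\end{equation}
For each $H\in\mc{H}$, fix a bijection $R\to H$.

\begin{definition}[Clique Tiles and Booster Tiles]
The targets are the edges of $G$ and the members of $\mc{H}$. The other points are the edges of $X$. Each tile $B$ comes with a vertex set $V(B)$, a root $R(B)$, an edge set $E(B)$ and a family of cliques $\mc{Q}(B)$, as follows.
\begin{itemize}
\item A \emph{clique tile} is a clique $Q$ that has all its edges in $G$ (main), or one edge in $G$ and the rest in $X$ (reserve). Here $V(B)=Q$, $R(B)=\emptyset$, $E(B)=\binom{Q}{r}$ and $\mc{Q}(B)=\{Q\}$. Its set of points is $E(B)$.
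\item A \emph{booster tile} at $H\in\mc{H}$ is an injection $\phi:V_0\to[n]$ that extends the bijection $R\to H$ and maps $E_0$ into $G$ (main) or into $X$ (reserve). Here $V(B)=\phi(V_0)$, $R(B)=H$, $E(B)=\phi(E_0)$ and $\mc{Q}(B)=\phi(\Bon\cup\Boff)$. Its set of points is $E(B)\cup\{H\}$.
\end{itemize}
\end{definition}

We choose the weights by the regularity boosting argument of~\cite{BKLMO,GKLO16}. The function $\psi$ in the proof goes back to Graver and Jurkat~\cite{GJ73} and Wilson~\cite{W73}.

\begin{lem}\label{lem:Weights}
If $p$ is small enough, then the tiles can be given positive weights so that the main tiles through each target have weight $1$, as do the reserve tiles through it. Moreover, each clique tile has weight $O_p(n^{-d})$ and each booster tile has weight $O_p(n^{-b})$.
\end{lem}
\begin{proof}
Split weight $1$ equally among the reserve tiles through each target. Lemma~\ref{lem:Reserve} gives the required bounds for these tiles.

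Suppose that we extend a fixed set by boundedly many new vertices, and consider a specified $r$-set containing a new vertex. Choosing that vertex last shows that this $r$-set lies in $X\cup A$ for only an $O(p)$ fraction of the extensions. Hence each $H\in\mc{H}$ has at least $n^b/2$ main booster tiles, and we split weight $1$ equally among them. For $e\in G$, let $\lambda_e$ be the weight of the main booster tiles $B$ with $e\in E(B)$. For such a tile, $J:=e\cap R(B)$ is a proper subset of $e$. So by~\eqref{eq:Roots},
$$\lambda_e=\sum_{J\subsetneq e}O(pn^{r-|J|})\cdot O(n^{-|e\setminus J|})=O(p).$$

It remains to weight the cliques of $G$ so that those through $e$ have weight $1-\lambda_e$. Start by giving each of them weight $w_0:=1/\binom{n-r}{d}$. By the observation above, this falls short at $e$ by an amount $\xi_e$ with $|\xi_e|=O(p)$. For the same reason, the family $\mc{Z}_e$ of $(q+r)$-sets $Z\supseteq e$ with $\binom{Z}{r}\subseteq G$ has size $\Theta(n^q)$.

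For $Z\in\mc{Z}_e$, we seek a function $\psi_{e,Z}$, supported on the cliques inside $Z$, whose sum over the cliques through an edge $f$ is $1$ if $f=e$ and $0$ otherwise. Set $\psi_{e,Z}(Q):=c_{|Q\cap e|}$ for $Q\subseteq Z$. For $f\subseteq Z$ with $|f\cap e|=j$, the sum is a linear combination of $c_j,\ldots,c_r$ whose coefficients depend only on $j,q,r$. The coefficient of $c_j$ is $\binom{d+j}{d}>0$. This triangular system can be solved for constants $c_r,\ldots,c_0$. Now let
$$w(Q):=w_0+\sum_{e\in G}\frac{\xi_e}{|\mc{Z}_e|}\sum_{Z\in\mc{Z}_e}\psi_{e,Z}(Q).$$
The weight at each edge is now correct. For a given $Q$, only $O(n^r)$ pairs $(e,Z)$ have $Q\subseteq Z$. Thus $|w(Q)-w_0|=O(pn^{r-q})$, which is at most $w_0/2$ for small $p$.
\end{proof}

\subsection{Counting Conflicts}

From now on $p$ and the weights are fixed, and implicit constants may depend on $p$.

\begin{definition}[Obstructions and Conflicts]
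An \emph{obstruction} is a family $F$ of cliques with $3\le|F|\le g$ and $\ex(F)\le 0$, such that $\ex(F')\ge 1$ for all $F'\subsetneq F$ with $|F'|\ge 2$. A set $C$ of two or more pairwise disjoint tiles is a \emph{conflict} if some obstruction has a partition into nonempty parts $(F_B:B\in C)$ with $F_B\subseteq\mc{Q}(B)$ for all $B\in C$.
\end{definition}

Everything rests on the following estimate. For vertex sets $J\subseteq U$ of bounded size,
\begin{equation}\label{eq:Key}
\text{the tiles $B$ with $U\subseteq V(B)$ and $U\cap R(B)=J$ have weight }O\big(n^{\max\{r,|J|\}-|U|}\big).
\end{equation}
Indeed, at most $n^{q-|U|}$ clique tiles contain $U$, and each has weight $O(n^{r-q})$. For booster tiles,~\eqref{eq:Roots} leaves $O(n^{\max\{r,|J|\}-|J|})$ choices for the root. For each root there are $O(n^{b-|U\setminus J|})$ suitable tiles, each of weight $O(n^{-b})$.

\begin{lem}\label{lem:Spread}
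Both of the following hold.
\begin{enumerate}
\item[(a)] If $r<|U|=O(1)$, then the tiles $B$ with $U\subseteq V(B)$ and $U\not\subseteq R(B)$ have weight $O(1/n)$.
\item[(b)] If $1\le|F|\le g$ and $\ex(F)\ge 0$, then the tiles $B$ with $F\subseteq\mc{Q}(B)$ have weight $O(n^{-d|F|})$.
\end{enumerate}
\end{lem}
\begin{proof}
Sum~\eqref{eq:Key} over the possible sets $J$. In (a), we have $\max\{r,|J|\}<|U|$. In (b), take $U:=V(F)$. Then $|U|-r\ge d|F|$ by assumption. Also $|U|-|J|\ge d|F|$, by (B3) for booster tiles and trivially for clique tiles.
\end{proof}

\begin{lem}\label{lem:Hypotheses}
This tile system satisfies the hypotheses of Theorem~\ref{thm:Matching} for some $K$ independent of $n$.
\end{lem}
\begin{proof}
The numbers of points and tiles are polynomial in $n$, and tiles and conflicts have bounded size. Condition (M1) follows from Lemma~\ref{lem:Weights} and, for the edges of $X$, from~\eqref{eq:Key} with $|U|=r$.

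For (M2), recall that no edge of $E(B)$ lies inside $R(B)$. So for two edges, we may apply Lemma~\ref{lem:Spread}(a) to their union. An edge and a member of $\mc{H}$ lie together in $O(n^{b-1})$ tiles, all of them booster tiles. No tile contains two members of $\mc{H}$.

For (M3), fix a nonempty set $S$ of fewer than $g$ tiles; larger sets have degree $0$. Consider a conflict $C\supsetneq S$ arising from an obstruction $F$. There are $O(1)$ choices for $F_0:=\bigcup_{B\in S}F_B$ and for $|F|$. Since $\ex(F)\le 0$, at most $d|F\setminus F_0|-\ex(F_0)$ vertices of $F$ lie outside $V(F_0)$. So there are $O(n^{d|F\setminus F_0|-\ex(F_0)})$ choices for $F$ and the partition of $F\setminus F_0$. Every part has nonnegative excess. By Lemma~\ref{lem:Spread}(b), summing $w^{C\setminus S}$ over the choices of tiles for these parts gives $O(n^{-d|F\setminus F_0|})$. Hence $F_0$ contributes $O(n^{-\ex(F_0)})$ to $\deg(S)$. As $F_0\subsetneq F$, we have $\ex(F_0)\ge 0$, and $\ex(F_0)\ge 1$ if $|S|\ge 2$. This proves (M3).

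For (M4), fix $B$, and let $\{B,B'\}$ be a conflict arising from $F=F_B\cup F_{B'}$. Let $U:=V(F_B)\cap V(F_{B'})$. One of the two parts has at least two members, so
$$|U|=r+\ex(F_B)+\ex(F_{B'})-\ex(F)\ge r+1.$$
There are $O(1)$ subsets $U$ of $V(B)$. By Lemma~\ref{lem:Spread}(a), it therefore suffices to show that $U\not\subseteq R(B')$.

Suppose instead that $U\subseteq R(B')=H\in\mc{H}$. Then $V(F_{B'})\setminus H$ is disjoint from $V(F_B)$, so (B3) gives $|V(F)|\ge|V(F_B)|+d|F_{B'}|$. Hence $\ex(F_B)\le\ex(F)\le 0$, and $F_B$ consists of a single clique $Q$. As $U\subseteq Q\cap H$, the cliques $Q$ and $H$ share at least $r+1\ge 3$ edges. By (A1), at least two of these are in $A$. However, an edge of $Q$ in $A$ is not in $E(B)$, so it lies inside $R(B)$. By (B3) we have $|Q\cap R(B)|\le r$, so there is at most one such edge. This contradiction proves (M4).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}

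\begin{proof}
By Lemma~\ref{lem:Hypotheses} and Theorem~\ref{thm:Matching}, there is a conflict-free matching $M$ that covers every target. The sets $E(B)$ with $B\in M$ are pairwise disjoint, and their union is $G\cup(X\setminus L)$ for some $L\subseteq X$. Each of them has a decomposition, and so does $A$, by (A3) applied to the empty graph. Since $K_n^r$ is divisible, so is $L$. By (A3), some $\mc{H}'\subseteq\mc{H}$ decomposes $A\cup L$.

For $B\in M$, define $\mc{S}_B\subseteq\mc{Q}(B)$ as follows. For a clique tile, let $\mc{S}_B:=\mc{Q}(B)$. For a booster tile, let $\mc{S}_B$ be its copy of $\Bon$ if $R(B)\in\mc{H}'$, and its copy of $\Boff$ otherwise. Each $H\in\mc{H}$ is the root of exactly one tile of $M$. So by (B1), $\mc{S}:=\bigcup_{B\in M}\mc{S}_B$ decomposes $K_n^r$.

Suppose that $\mc{S}$ has girth at most $g$, and take a smallest $F\subseteq\mc{S}$ with $|F|\ge 2$ and $\ex(F)\le 0$. The cliques of $\mc{S}$ are edge-disjoint, so $|F|\ge 3$ and $F$ is an obstruction. By (B2), it is not contained in a single $\mc{S}_B$. The tiles $B\in M$ with $F\cap\mc{S}_B\ne\emptyset$ thus form a conflict, contrary to the choice of $M$.
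\end{proof}

\section{High Girth Boosters}\label{s:Boosters}

We combine the deletion method, as used for sparse hypergraphs in~\cite{BES73,LPR93}, with a pigeonhole argument of the kind familiar from Siegel's lemma.

\begin{lem}\label{lem:Trade}
For all $q>r\ge 2$ and $g\ge 3$, there are disjoint nonempty families of cliques $\mc{B}_1$ and $\mc{B}_2$, each of girth greater than $g$, that decompose the same $r$-graph and satisfy $\ex(F)\ge 0$ for all $F\subseteq\mc{B}_1\cup\mc{B}_2$ with $1\le|F|\le g+1$.
\end{lem}
\begin{proof}
Choose a small constant $c>0$, then a much smaller constant $\sigma>0$, and then a large integer $N$. Let $\mc{S}$ contain each $q$-subset of $[N]$ independently with probability $(c/\sigma)N^{-d}$. Let $\mc{T}$ contain each member of $\mc{S}$ independently with probability $\sigma$. For $i\le g+1$ and $j\in\{0,1\}$, the number of families of $i$ cliques in $[N]$ with excess at most $-j$ is at most $C_1N^{di+r-j}$, where $C_1$ depends only on $q$ and $g$.

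Obtain $\mc{S}^*$ from $\mc{S}$ by deleting all members of every $F\subseteq\mc{S}$ with $|F|\le g+1$ and $\ex(F)<0$. The expected number of deleted cliques is $O_{c,\sigma}(N^{r-1})$. Obtain $\mc{T}^*$ from $\mc{T}\cap\mc{S}^*$ by deleting all members of every $F\subseteq\mc{T}$ with $2\le|F|\le g$ and $\ex(F)\le 0$. The expected number deleted this time is at most $g^2C_1c^2N^r$. Meanwhile, $|\mc{T}|$ is binomial with mean $(c/q!-o(1))N^r$. Since $c$ is small, Chebyshev's and Markov's inequalities show that with probability at least $1/2$,
$$|\mc{T}^*|\ge m:=\left\lceil\frac{cN^r}{4\,q!}\right\rceil.$$
Fix an outcome of $\mc{S}$ for which this event has conditional probability at least $1/2$.

Let $\mc{F}$ be the set of $m$-element subfamilies of $\mc{S}^*$ of girth greater than $g$. With probability at least $1/2$, the family $\mc{T}$ contains some member of $\mc{F}$. It contains each given member with probability $\sigma^m$. Since $\sigma$ is small in terms of $c$, it follows that
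$$|\mc{F}|\ge\tfrac12\sigma^{-m}>2^{N^r}.$$
Each member of $\mc{F}$ consists of edge-disjoint cliques, and there are at most $2^{N^r}$ $r$-graphs on $[N]$. Hence two distinct members of $\mc{F}$ decompose the same $r$-graph. Removing their common cliques leaves $\mc{B}_1$ and $\mc{B}_2$. The condition on excess holds because both lie in $\mc{S}^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Booster}]
Take $\mc{B}_1$ and $\mc{B}_2$ from Lemma~\ref{lem:Trade} and pick $R\in\mc{B}_2$. Let $\Bon:=\mc{B}_1$, let $\Boff:=\mc{B}_2\setminus\{R\}$, and let $E_0$ be the $r$-graph that $\Boff$ decomposes. Then (B1) and (B2) hold. For $F$ as in (B3), we have $R\notin F$ and $\ex(F\cup\{R\})\ge 0$. This says that $|V(F)\cup R|\ge d|F|+q$, as required.
\end{proof}

\section{Weighted Matchings with Reserves}\label{s:Matching}

In this section we prove Theorem~\ref{thm:Matching}. We run a random greedy process on the main tiles, as in~\cite{GJKKL22}, and finish with the reserve tiles and the Local Lemma, as in~\cite{JMS}. After each step we rescale the weights so that they are martingales, which spares us from computing their trajectories. Such rescaling is familiar from the coloring arguments of Kahn~\cite{K96} and Johansson~\cite{J96}, and from online edge coloring~\cite{BSVW}.

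Implicit constants now depend only on $K$. Let
$$\eta:=\frac{1}{20K^3},\qquad h:=n^{-K-1},\qquad \varepsilon:=n^{-1/2},\qquad \delta:=n^{-1/3},\qquad \theta:=n^{-1/10}.$$

\subsection{Preparing the Conflicts}

We first dispose of pairs of tiles that take part in too many of the same conflicts, as in~\cite{GJKKL22}. Let $\mc{L}(B):=\{C\setminus\{B\}:C\text{ is a conflict},\ B\in C\}$. For distinct tiles $B_1,B_2$, let $s(B_1,B_2)$ be the sum of $w^S$ over all $S\in\mc{L}(B_1)\cap\mc{L}(B_2)$ with $|S|\ge 2$. By (M3), $\sum_{B_2\neq B_1}w(B_2)s(B_1,B_2)\le K^2/n$. Declare every pair of disjoint tiles with $s(B_1,B_2)>\varepsilon$ to be a conflict. Then discard every conflict that properly contains a conflict of size two. It suffices to avoid the resulting conflicts.

Call a conflict \emph{long} if it has size at least three. No long conflict was added, so (M3) still holds for the long conflicts, while (M4) holds with $O(\varepsilon)$ in place of $K/n$. Call two tiles \emph{separated} if they are disjoint and do not form a conflict. Separated tiles satisfy $s(B_1,B_2)\le\varepsilon$, and any two tiles of a long conflict are separated.

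Our error terms will be controlled by the following \emph{test families}, of which there are at most $3n^{2K}$:
\begin{enumerate}
\item[(T1)] for distinct tiles $B_1,B_2$, the sets $C\setminus\{B_1,B_2\}$, where $C\supsetneq\{B_1,B_2\}$ is a conflict;
\item[(T2)] for a tile $B$ and a point $v\notin B$, the members of $\mc{L}(B)$ that include a tile through $v$;
\item[(T3)] for separated tiles $B_1,B_2$, the sets $S_1\cup S_2$, listed once for each pair $(S_1,S_2)\in\mc{L}(B_1)\times\mc{L}(B_2)$ with $S_1\cap S_2\ne\emptyset$.
\end{enumerate}

\begin{lem}\label{lem:Tests}
For every test family $\mc{P}$ and every set $S_0$ of tiles, $\sum_{S\in\mc{P},\,S\supsetneq S_0}w^{S\setminus S_0}=O(\varepsilon)$.
\end{lem}
\begin{proof}
For (T1), and for (T2) with $S_0\ne\emptyset$, this is immediate from (M3). For (T2) with $S_0=\emptyset$, the sum is at most $O(\varepsilon)+\sum_{B'\ni v}w(B')\deg(\{B,B'\})=O(\varepsilon)$.

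For (T3), we may assume that $|S_0|\le 2K$. Let $U$ be any set of $O(1)$ tiles. Splitting according to $S\cap U$ and using (M3), we find that
\begin{equation}\label{eq:Link}
\sum_{S\in\mc{L}(B)}w^{S\setminus U}=O(1),\qquad\sum_{S\in\mc{L}(B):\ S\cap U\ne\emptyset,\ S\not\subseteq U}w^{S\setminus U}=O(\varepsilon).
\end{equation}
The pair $(S_1,S_2)$ contributes $w^{S_1\setminus S_0}w^{S_2\setminus(S_0\cup S_1)}$. The pairs with $S_2\not\subseteq S_0\cup S_1$ contribute $O(\varepsilon)$ in total, by the first bound in~\eqref{eq:Link} for $S_1$ and the second for $S_2$. By symmetry, so do those with $S_1\not\subseteq S_0\cup S_2$. The remaining pairs have $S_1\setminus S_0=S_2\setminus S_0\ne\emptyset$. If $S_0\ne\emptyset$, then it meets one of the two sets, say $S_1$, and we use the second bound for $S_1$ and the first for $S_2$. If $S_0=\emptyset$, then $S_1=S_2$, and the total is at most $s(B_1,B_2)+O(\varepsilon)=O(\varepsilon)$.
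\end{proof}

\subsection{The Process}

A state consists of a matching $M$ of main tiles, a value $x(B)\ge 0$ for each tile, and a time $t$. Initially $M=\emptyset$, $x=w$ and $t=0$. A tile is \emph{live} if $x(B)>0$. For live tiles $B$ and $B'$, possibly equal, let
$$\mu(B,B'):=|B\cap B'|+|\{\text{conflicts }C:C\setminus M=\{B,B'\}\}|.$$
We call them \emph{rivals} if $\mu(B,B')>0$; in particular, a live tile is its own rival. Let $\kappa(B)$ be the sum of $x(B')$ over the main rivals $B'$ of $B$.

In one step, we choose at most one tile, each live main tile $B'$ being chosen with probability $hx(B')$, and add it to $M$. Its rivals \emph{die}, meaning that their values become $0$. The value of every other live tile $B$ is divided by its survival probability $1-h\kappa(B)$; this is also done when no tile is chosen. Finally, $t$ increases by $h$. By induction, $M$ is a conflict-free matching, and it remains so if any one live tile is added.

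We follow two kinds of quantities. For a point $v$ and a type $\tau\in\{{\rm main},{\rm res}\}$, let $x_\tau(v)$ be the total value of the tiles of type $\tau$ through $v$. Let $\pi_v$ be the product of $1-hx_{\rm main}(v)$ over all earlier steps, so that $\pi_v=1$ if $v$ is not a target. Let $z(B):=1$ if $B\in M$, let $z(B):=(1-t)x(B)$ for all other main tiles, and let $z(B):=x(B)$ for reserve tiles. Writing $z^S$ for the product of $z$ over $S$, define
$$Y_{v,\tau}:=\pi_v\,x_\tau(v),\qquad \Phi_B:=\sum_{\text{long conflicts }C\ni B}z^{C\setminus\{B\}}.$$
Initially $Y_{v,\tau}=1$ for targets, $Y_{v,\tau}\le K$ for other points, and $\Phi_B\le K$. A state is \emph{good} if
\begin{enumerate}
\item[(G1)] $Y_{v,\tau}$ is within $\theta$ of its initial value for every uncovered point $v$ and both types $\tau$,
\item[(G2)] $\Phi_B\le K+1$ for every live tile $B$, and
\item[(G3)] $\sum_{S\in\mc{P},\,S\not\subseteq M}w^{S\setminus M}\le\delta$ for every test family $\mc{P}$.
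\end{enumerate}
We halt after $\lfloor(1-\eta)/h\rfloor$ steps, or earlier on reaching a state that is not good.

\begin{lem}\label{lem:Good}
Let $W:=e^{10K/\eta}$. Every step is well defined, and $x\le Ww$ throughout. In each good state, $|\pi_v-(1-t)|\le\theta$ for every uncovered target $v$, and the following hold, where all tiles $B,B',B_1,B_2$ are live:
\begin{enumerate}
\item[(a)] $\sum_{B'}\mu(B,B')x(B')\le 5K/\eta$;
\item[(b)] $\sum_{B'\ni v}\mu(B,B')x(B')=O(\delta)$ for every point $v\notin B$;
\item[(c)] $\sum_{B'}\mu(B_1,B')\mu(B_2,B')x(B')=O(\delta)$ if $B_1$ and $B_2$ are separated;
\item[(d)] $\sum_{C}z^{C\setminus\{B_1,B_2\}}=O(\delta)$ if $B_1\neq B_2$, where the sum is over conflicts $C$ with $C\setminus M\supsetneq\{B_1,B_2\}$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on the number of steps. By (a) for the earlier states, each value has grown by a factor of at most $(1-5Kh/\eta)^{-1/h}\le W$. As $w\le 1$, the probabilities $hx(B')$ sum to at most $W/n<1$.

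Now suppose that the state is good. For an uncovered target $v$, each step so far decreased $\pi_v$ by $hY_{v,{\rm main}}$, which is within $h\theta$ of $h$. This gives the estimate for $\pi_v$. By (G1), the tiles through any uncovered point therefore have total value at most $3/\eta$. So intersections contribute at most $3K/\eta$ to the sum in (a). Long conflicts contribute at most $\Phi_B/\eta\le(K+1)/\eta$, since $z\ge\eta x$. Conflicts of size two contribute $O(W\varepsilon)\le 1$. This proves (a).

In (b), intersections contribute $O(1/n)$ by (M2), and conflicts contribute $O(\delta)$ by (G3) for (T2). In (c), expand the product. The terms that involve a point of $B_1$ or $B_2$ are bounded by (b), and those that involve two conflicts are bounded by (G3) for (T3). Finally, (d) follows from (G3) for (T1).
\end{proof}

\subsection{The Process Stays Good}

\begin{lem}\label{lem:Survive}
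With probability $1-o(1)$, the state in which the process halts is good.
\end{lem}
\begin{proof}
We begin with (G3). There are at most $1/h$ steps, and in each a given tile $B$ is chosen with conditional probability at most $hWw(B)$. So the final matching satisfies $\mathbb{P}[S\subseteq M]\le W^{|S|}w^S$ for every set $S$ of tiles. The sum in (G3) is at most
$$f:=\sum_{S\in\mc{P}}\ \sum_{S'\subsetneq S}w^{S\setminus S'}\,\mathbf{1}[S'\subseteq M].$$
For a fixed integer $j$, expanding $f^j$ gives
$$\mathbb{E}[f^j]\le W^{2Kj}\sum_{(S_1,S_1'),\ldots,(S_j,S_j')}w^{S_1'\cup\cdots\cup S_j'}\prod_{i=1}^{j}w^{S_i\setminus S_i'}.$$
Given the first $i-1$ pairs, there are $O_j(1)$ choices for $S_0:=S_i'\cap(S_1'\cup\cdots\cup S_{i-1}')$. The $i$th pair then adds the factor $w^{S_i\setminus S_0}$, where $S_i\supsetneq S_0$, and each $S_i$ allows $O(1)$ sets $S_i'$. So Lemma~\ref{lem:Tests} gives $\mathbb{E}[f^j]=O_j(\varepsilon^j)$, and hence $\mathbb{P}[f>\delta]=O_j(n^{-j/6})$. Taking $j:=13K$ allows a union bound over the test families.

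For (G1) and (G2), we freeze $Y_{v,\tau}$ at its previous value in the step that covers $v$. Likewise, we freeze $\Phi_B$ in the step in which $B$ dies, and we freeze everything once the process has halted. We claim that if $\Psi$ is any of $Y_{v,\tau}$, $-Y_{v,\tau}$ and $\Phi_B$, then its increment $D$ in a step satisfies, conditionally on the past,
\begin{equation}\label{eq:Increment}
\mathbb{E}[D]\le O(\delta h),\qquad\mathbb{E}|D|=O(h),\qquad|D|=O(\delta).
\end{equation}
Granting this, let $\lambda:=\delta^{-1/2}=n^{1/6}$. As in Freedman's inequality, we have $\mathbb{E}[e^{\lambda D}]\le 1+\lambda\mathbb{E}[D]+\lambda^2\mathbb{E}[D^2]\le 1+O(h)$. So the total change $D^*$ of $\Psi$ satisfies $\mathbb{E}[e^{\lambda D^*}]=O(1)$, and $\mathbb{P}[D^*>\theta]=O(\exp(-n^{1/15}))$. A union bound then gives (G1) and (G2).

It remains to check~\eqref{eq:Increment} for a step from a good state, and for a quantity that is not yet frozen. Note that then $Y_{v,\tau}$, $\Phi_B$ and all the rates $\kappa$ are $O(1)$.

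\medskip\noindent\emph{The increment of $Y_{v,\tau}$.} The point $v$ is covered in this step with probability $a:=hx_{\rm main}(v)$. Consider the term $\pi_vx(B)$ of a live tile $B\ni v$. It is frozen with probability $a$, and it vanishes with probability $h\kappa(B)-a$. With the remaining probability $1-h\kappa(B)$, it is multiplied by $(1-a)/(1-h\kappa(B))=1+O(h)$. So $\mathbb{E}[D]=0$ and $\mathbb{E}|D|=O(h)$. If the chosen tile avoids $v$, then the terms that vanish have sum $O(\delta)$ by Lemma~\ref{lem:Good}(b). Hence $|D|=O(\delta)$.

\medskip\noindent\emph{The increment of $\Phi_B$.} Consider a nonzero term $z^S$ of $\Phi_B$. Let $L:=S\setminus M$, let $k$ be the number of main tiles in $L$, and let $\kappa_L:=\sum_{B'\in L}\kappa(B')$. The tiles of $L\cup\{B\}$ are live and pairwise separated. If $B$ dies, then the term is frozen. There are two other possibilities.
\begin{itemize}
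\item No tile of $L\cup\{B\}$ dies. This has probability $1-O(h)$, and the term is multiplied by
$$1+h\kappa_L-\frac{kh}{1-t}+O(h^2).$$
\item Some tile of $L$ dies but $B$ does not. By Lemma~\ref{lem:Good}(c) and inclusion--exclusion, this has probability $h\kappa_L-O(\delta h)$. The term vanishes unless the chosen tile $B'$ belongs to $L$, in which case it becomes at most $(1+O(h))z^{S\setminus\{B'\}}$. Each of the $k$ main tiles $B'\in L$ is chosen with probability $hz(B')/(1-t)$, so the expected amount retained in this way is at most $\big(\frac{kh}{1-t}+O(h^2)\big)z^S$.
\end{itemize}
The leading terms cancel. So the expected change of the term is at most $O(\delta h)z^S$, and its expected absolute change is $O(h)z^S$. Summing over $S$ gives the first two bounds in~\eqref{eq:Increment}.

For the third, the factors $1+O(h)$ change $\Phi_B$ by $O(h)$. So suppose that a tile $B'$ is chosen and that $B$ survives. Then $B$ and $B'$ are not rivals, and in particular they are separated. The new values of the terms containing $B'$ have sum $O(\delta)$ by Lemma~\ref{lem:Good}(d). Every term that is lost contains a rival $B''$ of $B'$. By (d) again, the terms containing a given live tile $B''$ have sum at most $x(B'')\big(\mu(B,B'')+O(\delta)\big)$. The total loss is therefore at most
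$$\sum_{B''}\mu(B',B'')\,x(B'')\big(\mu(B,B'')+O(\delta)\big)=O(\delta),$$
by Lemma~\ref{lem:Good}(a) and (c). This proves~\eqref{eq:Increment}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Matching}}

\begin{proof}
By Lemma~\ref{lem:Survive}, the process can reach a good state with $t\ge 1-\eta-h$. Fix such a state. Every uncovered target $v$ has $\pi_v\le\eta+h+\theta$, so $x_{\rm res}(v)\ge 1/(2\eta)$ by (G1). Let the uncovered targets independently each pick a reserve tile through them, with probabilities proportional to $x$. Then a tile $B$ is picked with probability at most $2\eta x(B)$.

Let $S$ be a set of live reserve tiles with distinct targets. If $S$ is a pair of intersecting tiles, or if $S=C\setminus M$ for a conflict $C$, then we call it a bad event that all of $S$ is picked. In either case $2\le|S|\le K$, because $M$ together with any one live tile is conflict-free.

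Condition on a target $v$ picking $B$. Other picked tiles can meet $B$ only in non-targets, and each non-target $u$ has $x_{\rm res}(u)\le K+1$ by (G1). The tiles forming a conflict of size two with $B$ have total value $O(\varepsilon)\le 1$. So the bad events that involve $v$ have total conditional probability at most
$$2\eta\big(K(K+1)+1+\Phi_B\big)\le 5K^2\eta.$$
The same bound then holds unconditionally. Each bad event involves at most $K$ targets, and $5K^3\eta=1/4$. By the Local Lemma, some outcome avoids all bad events. The picked tiles together with $M$ then form a conflict-free matching that covers every target.
\end{proof}

\section{Concluding Remarks and Further Directions}\label{s:Conclusion}

Lemma~\ref{lem:Trade} is, for $r\ge 2$, the High Cogirth Booster Theorem of~\cite{DPII}. There it is deduced from the existence of two complete Steiner systems with high cogirth. Our argument has no need for that stronger statement, and we do not reprove it.

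The pigeonhole principle says little about the structure of the booster. This does no harm in a nearly complete host. For minimum degree problems such as those in~\cite{DHLP}, however, one wants boosters of low degeneracy. It would be interesting to know whether these can also be found by counting, and whether choosing them inside the main matching shortens the proofs in that setting as well.

\end{document}
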